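# Exact ground states and the refrustration boundary in the dipolar spin ice model of Dy₂Ti₂O₇

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fits of the dipolar spin ice model place Dy₂Ti₂O₇ near a boundary between "single-chain" and "double-chain" order. This phase diagram has rested on finite-size simulations and on the assumption that the ground states consist of polarized spin chains. We derive it exactly, keeping the full dipolar interaction and assuming neither chains nor the ice rule. In an explicit parameter region that contains the best-fit couplings, the ground states are the 12 single-chain states if $J_{3a}+J_2/3+\kappa_aD>0$, and the 48 perfectly stacked double-chain states if this quantity is negative. The constant $\kappa_a=0.02070$ is given by an explicit series. No intermediate phase occurs. On the boundary there are exactly 204 ground states, and 96 of them are not made of chains.

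## I. INTRODUCTION

In a highly frustrated magnet, the leading interactions leave many states degenerate and weak perturbations decide the ground state. Spin ice is an extreme case [1,2]. Its dipolar interaction is almost perfectly self-screened among the states that obey the ice rule [3,4]. Monte Carlo simulations indicate that the small unscreened part selects an arrangement of polarized spin chains [5].

In Dy₂Ti₂O₇, further-neighbor exchange is comparable to this remainder [6]. Henelius *et al.* [7] concluded that the two nearly cancel, which they called refrustration. They placed the material near the line $J_{3a}+J_2/3+0.02D=0$ separating single-chain from double-chain order. McClarty *et al.* [8] showed that dipolar interactions between chains are exponentially screened, and worked out the phase diagram within the family of chain states. Later studies refined the couplings [9,10]. Carefully equilibrated measurements [11] supported the model and did not reproduce the anomalous entropy loss reported earlier [12]. The predicted order has not been observed, so its nature remains a question for theory.

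That question has not been settled. The Luttinger–Tisza method [13] gives incommensurate wave vectors near the boundary [7,8], which Ising spins cannot realize. The chain mapping does not compare chain states with other states. Simulations are limited to small periods and must resolve millikelvin energy differences. One may therefore ask what the true ground states are, and whether another phase lies between the two known ones.

We answer this by constructing a lower bound on the energy of every periodic configuration and finding all configurations that attain it. The bound combines three known ideas:

- an Ewald splitting [14] with a positive reciprocal-space part;
- double zeros of that part at the Bragg peaks of the candidate states, as in the interpolation method of Cohn and Kumar [15];
- a local inequality for Ising spins, in the spirit of Ref. [16].

Section II defines the model and notation. Section III presents the phase diagram, its derivation and its consequences for Dy₂Ti₂O₇, and Section IV concludes. The estimates behind the bound are given in the appendices. All numbers are hand evaluations of explicit formulas, and no simulation is used.

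## II. MODEL AND METHOD

### A. Model

The moments $\mathbf S_i=\sigma_i\hat z_i$, with $\sigma_i=\pm1$, occupy the pyrochlore lattice and interact through

$$
\mathcal H=Dr_{\rm nn}^3\sum_{i>j}\frac{\mathbf S_i\cdot\mathbf S_j-3(\mathbf S_i\cdot\hat r_{ij})(\mathbf S_j\cdot\hat r_{ij})}{r_{ij}^3}+\sum_{i>j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j. \tag{1}
$$

The exchanges are $J_1$, $J_2$, $J_{3a}$ (along chains) and $J_{3b}$ (across hexagons), as in Ref. [7]. A ground state minimizes the energy per spin $E$ among all periodic configurations, of any period. The dipolar energy is the Ewald sum without a surface term. A demagnetizing term would change nothing, since it is nonnegative and vanishes in all the states found below.

We project the unit vectors $e_0,\dots,e_3$ of $\mathbb R^4$ along $(1,1,1,1)$. We identify them with $(1,1,1)$, $(-1,-1,1)$, $(-1,1,-1)$ and $(1,-1,-1)$, in units of a quarter of the cubic lattice constant. The "up" tetrahedra are then the points $n\in\mathbb Z^4$ with $\sum n_\mu=0$. The spin $\sigma_\mu(n)$ sits at $n+e_\mu/2$ with its axis along $e_\mu$, and $r_{\rm nn}^2=1/2$.

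### B. Reciprocal-space description

We write plane waves as $e^{2i\theta\cdot x}$ with $\sum\theta_\mu=0$. At each $\theta$, a pair energy is a real symmetric $4\times4$ form. By Parseval's identity, its value per spin in a periodic configuration is a weighted average over $\theta$ and real unit vectors $\sigma$. Any inequality that holds for all such $(\theta,\sigma)$ therefore holds for all configurations. An overbar denotes the average in a configuration.

For sublattice $\mu$, let $\phi_\nu=\theta_\mu-\theta_\nu$ ($\nu\ne\mu$) and $\Xi=\sum\phi_\nu$. We define

$$
w+i\eta=\sum_\nu e^{2i\phi_\nu},\quad N=w^2+\eta^2,\quad \psi=\sum_\nu\sin(\Xi-2\phi_\nu),\quad p=4\prod_\nu\sin\phi_\nu, \tag{2}
$$

and $\chi=\sin\Xi=\psi-p$. We also write

$$
\langle f\rangle=\sum_\mu\sigma_\mu^2f_\mu,\qquad Q=\sum_\mu\sigma_\mu e^{i\theta_\mu},\qquad L=\sum_\mu\sigma_\mu e^{3i\theta_\mu}.
$$

The ice rule is $Q=0$.

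A *sheet mode* is $\sigma=(1,-1,0,0)/\sqrt2$ at $\theta=(0,0,s/2,-s/2)$, or any symmetry equivalent. It describes polarized $[110]$ chains, uniform within each $(1\bar10)$ plane, with wave vector $(-s/\pi,s/\pi,0)$. It has $Q=L=0$. On its two sublattices, $\psi=p=\eta=0$ and $w=1+2\cos s$. Single-chain order is built from the modes $s=\pi$, and double-chain order from $s=\pm\pi/2$.

## III. RESULTS

### A. Phase diagram

The dipolar energy of a sheet mode is $D\lambda(s)$, where $\lambda(s)={\rm const}+\sum_{n\ge1}\lambda_n\cos ns$ and the $\lambda_n$ are given by Eq. (C1). We set

$$
K_a=J_{3a}+\tfrac13J_2+\kappa_aD,\qquad K_b=J_{3b}+\kappa_bD, \tag{3}
$$

$$
\kappa_a=\tfrac12[\lambda(\tfrac\pi2)-\lambda(\pi)]=0.02070,\qquad \kappa_b=-\tfrac12\lambda'(\tfrac\pi2)-\kappa_a=0.00199 .
$$

***The first main result*** is the following. Suppose that $D>0$ and

$$
|K_a|\le2K_b,\qquad J_1+2J_2\le2.6D,\qquad J_2\ge-0.4D. \tag{4}
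$$

Then the ground states of Eq. (1) are exactly:

1. for $K_a>0$, the 12 single-chain states (CAF in Ref. [8]);
2. for $K_a<0$, the 48 double-chain states with wave vectors of type $(\frac12\frac120)$ (TDQ in Ref. [8]);
3. for $K_a=0$, the 204 states described in Subsection III C.

### B. Derivation

Let $\ell(w,N)=\ell_0+\kappa_aw+\frac12\kappa_bN$. We choose $\ell_0$ so that, on the sheet modes, $\ell$ equals $\lambda$ at $s=\pi$ and is tangent to it at $s=\pi/2$. Appendices A–D prove that for all $(\theta,\sigma)$,

$$
E_{\rm dip}/D\ \ge\ \langle\ell\rangle+\sum_{j=1}^{21}g_jR_j-\tfrac18|Q|^2. \tag{5}
$$

*Equality holds only for combinations of sheet modes with $s=\pm\pi/2$ or $s=\pi$*, and it does hold for these.

The $R_j$ are correlations between a spin and the charge of a tetrahedron, with $R_1=|Q|^2$. They vanish when the ice rule holds. The constants satisfy $g_1+g_2>1.374$, $g_2<-0.44$ and $\sum_{j\ge3}|g_j|<0.181$.

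The origin of Eq. (5) is simple. Apart from a renormalization of the exchange, the dipolar energy of ice states is dominated by two positive terms, about $2.5\times10^{-3}D|L|^2$ and $1.4\times10^{-3}D\langle\psi^2\rangle$. The first is a weak second ice rule, on tetrahedra three times larger, and it favors chain modes. The second fixes their stacking.

The exchange energy is

$$
E_{\rm ex}={\rm const}+(J_{3a}+\tfrac13J_2)\langle w\rangle+\tfrac12J_{3b}\langle N\rangle-\tfrac13(J_1-J_2)R_1-J_2R_2. \tag{6}
$$

This expresses the known equivalence of $J_2$ and $J_{3a}$ in ice states [8,17]. Because charges are quantized, $\overline{R_2}\le\overline{R_1}$ and $|\overline{R_j}|\le2\overline{R_1}$ (Appendix A). The total coefficient of $R_2$ is negative under Eq. (4). The charge terms in Eqs. (5) and (6) therefore sum to at least

$$
\left[(1.374-0.362-0.125)D-\tfrac13(J_1+2J_2)\right]\overline{R_1}\ \ge\ 0.02D\,\overline{R_1}.
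$$

For the remaining terms we use $\sigma_i=\pm1$. Given a spin $\sigma_\mu(n)$, let $b=\sum_{\nu\ne\mu}\sigma_\mu(n+e_\nu-e_\mu)$, which equals $\pm1$ or $\pm3$. Then $\overline{\langle w\rangle}=\overline{\sigma b}$ and $\overline{\langle N\rangle}=\overline{b^2}$. With $E_0$ independent of the configuration,

$$
E\ \ge\ E_0+\overline{\left[K_a\sigma b+|K_a|+\tfrac12K_b(b^2-1)\right]}+0.02D\,\overline{R_1}. \tag{7}
$$

The bracket is nonnegative for $|b|=1$. For $|b|=3$ it is at least $4K_b-2|K_a|\ge0$. Hence $E\ge E_0$.

Equality requires equality in Eq. (5), so only the modes $s=\pi$ and $s=\pm\pi/2$ may be present. These have $N=1$, with $w=-1$ and $w=+1$ respectively. Thus $E=E_0$ holds precisely when the configuration contains only $s=\pi$ modes ($K_a>0$), only $s=\pm\pi/2$ modes ($K_a<0$), or any mixture of the two ($K_a=0$). Appendix E lists all Ising configurations of this kind, which completes the proof.

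### C. Ground states on the boundary

At $K_a=0$ the ground states include 108 chain states. These are the 12 single-chain states, the 48 double-chain states, and 48 states in which one chain family orders in each way. The last are the OZZ states of Ref. [8].

***The second main result*** is that there are exactly 96 further ground states, and that they are *not* chain states. One of them is

$$
(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=\begin{cases}(A,-A,A',-A'),&n_0+n_1\text{ even},\\(-1)^{n_0+n_2}(1,1,-1,-1),&n_0+n_1\text{ odd},\end{cases} \tag{8}
$$

with $A=\cos\frac\pi2(n_2-n_3)$ and $A'=\cos\frac\pi2(n_0-n_1)$.

This state obeys the ice rule, but its tetrahedra are magnetized along all three cubic axes. Half of its Fourier weight is at $(\frac12,\pm\frac12,0)$, and half at $(100)$ and $(010)$. Its degeneracy with the chain states is exact for the untruncated dipolar interaction. Chain order is thus forced on both sides of the boundary, but not on the boundary itself.

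### D. Application to Dy₂Ti₂O₇

Table I applies these results to published couplings, with $D=1.3224$ K. Every set listed satisfies Eq. (4). The relation $J_1+2J_2=3.11\pm0.2$ K, deduced in Ref. [7] from magnetization data, also lies within its second condition.

**Table I.** Couplings in kelvin and the resulting ground states. For Ref. [10] we use the central values of the preprint.

| Set | $J_1$ | $J_2$ | $J_{3a}$ | $J_{3b}$ | $K_a$ | $K_b$ | Ground state |
|---|---|---|---|---|---|---|---|
| Ref. [6] | 3.41 | −0.14 | 0.025 | 0.025 | 0.0057 | 0.028 | single chain |
| "middle" [7] | 3.38 | −0.1349 | 0.02 | 0.0167 | 0.0024 | 0.019 | single chain |
| "lower" [7] | 3.44 | −0.1649 | −0.02 | 0.0433 | −0.048 | 0.046 | double chain |
| Ref. [9] | 3.41 | −0.14 | 0.030 | 0.031 | 0.011 | 0.034 | single chain |
| Ref. [10] | 3.41 | 0.00 | −0.007 | 0.051 | 0.020 | 0.054 | single chain |

The double-chain energy exceeds the single-chain energy by exactly $2K_a$ per spin. For the four sets consistent with neutron scattering (all but "lower"), this is between 5 and 41 mK.

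## IV. CONCLUSION

We have determined the ground states of the dipolar spin ice model throughout a region that contains the refrustration boundary and the best-fit couplings of Dy₂Ti₂O₇. The two phases meet directly at $K_a=0$. No incommensurate or longer-period approximant is a ground state, and neither is any periodically faulted stacking. The boundary has a finite degeneracy that includes a new family of states without chains.

These results concern the classical model at zero temperature. They do not cover $K_b<0$, where the "upper" set of Ref. [7] lies, and they do not address the order of the thermal transition. Studies of thermal or quantum selection at the boundary should now include the states of Eq. (8).

## Appendix A: Pair Correlations and Charge Identities

Consider a displacement $x$ between sublattices $\mu\neq\nu$, and call the other two indices $\mu',\nu'$. Its symmetry class is labeled by

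$$(a,b,h)=(|x_\mu-x_\nu|,\ |x_{\mu'}-x_{\nu'}|,\ |x_\mu+x_\nu|).$$

Then $r^2=(a^2+b^2)/2+h^2$, and the coordination number is $z=3\cdot2^k$, where $k$ counts the nonzero labels. We denote the mean pair correlation of this class by $C_{abh}$. A class within sublattice $\mu$ is labeled by $(x_\mu;\text{other components})$, and its correlation is denoted $S$, indexed by $r^2$ (Table II).

The matrix of any class has entries $z^{-1}\sum_xe^{2i\theta\cdot x}$. By row sums, its norm and the norms of its first two directional derivatives are at most $1$, $2r$ and $4r^2$.

The symmetry-averaged correlation between a spin and the charge $q=\sum_{i\in\rm tet}\sigma_i$ of a tetrahedron at lattice displacement $v$ is

$$
R(v)=S(v)+\sum_{\nu\ne\mu}C_{|v_\mu-v_\nu+1|,\,|v_{\mu'}-v_{\nu'}|,\,|v_\mu+v_\nu|}. \tag{A1}
$$

Table III lists those we need. Since $q\in\{0,\pm2,\pm4\}$ and $\overline{R_1}=\overline{q^2}/4$, we have $|\overline{R_j}|\le\overline{|q|}\le2\overline{R_1}$. For adjacent tetrahedra, $\overline{R_1}+3\overline{R_2}=\overline{qq'}\le\overline{q^2}$, so $\overline{R_2}\le\overline{R_1}$.

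The exchange energy is $-J_1C_{100}-2J_2C_{011}+3J_{3a}S_{2a}+3J_{3b}S_{2b}$. Eliminating $C_{100}$ and $C_{011}$ with $R_1$ and $R_2$ gives Eq. (6).

Each $S$ is a symmetric function of the three numbers $e^{2i\phi_\nu}$, whose elementary symmetric polynomials are $w+i\eta$, $e^{2i\Xi}(w-i\eta)$ and $e^{2i\Xi}$. Expanding, with $f=2w\psi^2-N\psi\chi$ and $\langle\cdot\rangle$ understood on the right,

$$
\begin{aligned}
3S_{2a}&=w, & 6S_{2b}&=N-3,\\
3S_4&=N-2w-2\psi^2, & 3S_{6a}&=w-2\psi\chi,\\
3S_{6b}&=wN-3N+3-2f, & 6S_{6c}&=wN-2N-w+4\psi^2,\\
3S_{8a}&=N-2w-2\eta^2+4\psi\chi, & 6S_{8b}&=N^2-4wN+4N-3+8f,\\
6S_{10a}&=(N-1)(w-2\psi\chi)-2N+4\eta^2, & S_{12a}&=1-2\chi^2,\\
6S_{10b}&=(N-1)(N-2\psi^2)-3wN+5w. &&
\end{aligned} \tag{A2}
$$

Also $1+3C_{300}=|L|^2$ and $1+3C_{500}=|L_5|^2$, where $L_5=\sum\sigma_\mu e^{5i\theta_\mu}$.

We need two inequalities. The function $4\prod_{\nu\ne\mu}\sin(\vartheta-\theta_\nu)$ consists of one third harmonic and three first harmonics in $\vartheta$, each of unit amplitude. Evaluating it at the four $\theta_\nu$ and summing with weights $\sigma_\nu$ gives $|\sigma_\mu p_\mu|\le|L|+3|Q|$. Hence

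$$
\langle p^2\rangle\le4.8|L|^2+216|Q|^2. \tag{A3}
$$

Next, $w=3-2\sum\sin^2\phi_\nu$, and $\sum y_\nu-2\le\prod y_\nu$ for any three numbers in $[0,1]$. Hence

$$
w+1\ge-p^2/8. \tag{A4}
$$

## Appendix B: Decomposition of the Dipolar Energy

*In Appendices B–D, energies are in units of $10^{-6}D$.*

Up to a constant self-energy, the dipolar form is $\kappa\sum_{y\ne0}(\hat y\cdot\epsilon\sigma)^2$, with $\kappa=10^6\sqrt2\pi/3$. Here $y$ runs over the projections of $\theta+\pi m$, $m\in\mathbb Z^4$, and $\epsilon={\rm diag}[(-1)^{m_\mu}]$. We split each term with weights $F$ and $1-F$, where

$$
F=e^{-v}\mathcal P(v)^2,\quad \mathcal P=\Big(1-\frac v{5.6}\Big)\Big(1-\frac v8\Big)\Big(1-\frac v{12}\Big),\quad v=\frac{|y|^2}t,\quad t=\frac{5\pi^2}{32}. \tag{B1}
$$

The $F$ part is a sum of squares. We write it as $P_<+P_>$, according to whether $v<8$ or $v\ge8$.

Poisson summation turns the $1-F$ part into the pair interaction $V=(\delta_{\mu\nu}-\frac14)B-x_\mu x_\nu G$. With $\rho=tr^2$ and $c_0=10^6\sqrt{2t/\pi}/3$,

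$$
B=2tc_0\Big[\int_1^\infty\!\tau^{1/2}e^{-\rho\tau}d\tau+\Pi e^{-\rho}\Big],\quad
G=4t^2c_0\Big[\int_1^\infty\!\tau^{3/2}e^{-\rho\tau}d\tau+(\Pi-\Pi')e^{-\rho}\Big]. \tag{B2}
$$

Here $\Pi=\sum_n d_n\,n!\,\mathsf L_n^{(3/2)}(\rho)$, with Laguerre polynomials $\mathsf L$ and $\sum d_nv^n=(1-\mathcal P^2)/v$. Numerically,

$$
\Pi=0.403982+0.0844659\rho+0.0112655\rho^2+10^{-3}\left(1.046525\rho^3+0.064703\rho^4+0.00346004\rho^5\right).
$$

Each class enters the energy with weight $W=zV/2$. We subtract $\sum g_jR_j$ and call the remaining weights $W'$. The multipliers $g_{18},\dots,g_{21}$ are fixed round numbers. The other seventeen are defined by three requirements:

- $W'=0$ for the fifteen classes $C_{abh}$ with $r^2<12$ other than $C_{300}$;
- $W'(S_{6a})=-600$;
- $W'(S_{6b})=2W'(S_{8b})$, which cancels $f$ in Eq. (A2).

**Table II.** Weights from Eq. (B2), and reduced weights. Starred entries only contribute terms affine in $w$ and $N$. The last five rows form the "outer" classes.

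| Class | $W$ | $W'$ | Class | $W$ | $W'$ |
|---|---|---|---|---|---|
| $C_{100}$ | 5014008 | 0 | $S_{2a}$ (1;−1,0,0) | −359661 | * |
| $C_{011}$ | −777372 | 0 | $S_{2b}$ (0;1,−1,0) | 123761 | * |
| $C_{120}$ | 69818.9 | 0 | $S_4$ (1;1,−1,−1) | −20492.3 | −1986.7 |
| $C_{211}$ | 145462.2 | 0 | $S_{6a}$ (2;−1,−1,0) | −9719.73 | −600 |
| $C_{102}$ | −27242.6 | 0 | $S_{6b}$ (0;2,−1,−1) | 835.13 | 41.92 |
| $C_{031}$ | −3397.01 | 0 | $S_{6c}$ (1;1,−2,0) | −3607.17 | 7.58 |
| $C_{320}$ | 6262.40 | 0 | $S_{8a}$ (2;−2,0,0) | −911.17 | −193.69 |
| $C_{122}$ | −4995.82 | 0 | $S_{8b}$ (0;2,−2,0) | 77.39 | 20.96 |
| $C_{231}$ | 1154.37 | 0 | $S_{10a}$ (2;1,−1,−2) | −165.84 | 31.86 |
| $C_{140}$ | 39.82 | 0 | $S_{10b}$ (1;2,−1,−2) | −31.13 | −18.92 |
| $C_{302}$ | 312.33 | 0 | $S_{12a}$ (3;−1,−1,−1) | −5.62 | 26.71 |
| $C_{411}$ | 599.29 | 0 | $C_{300}$ | 34226.9 | 7630.8 |
| $C_{013}$ | −193.30 | 0 | $C_{500}$ | 6.40 | 5.13 |
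| $C_{322}$ | 56.17 | 0 | $C_{213}$ | −19.41 | 0 |
| $C_{340}$ | 4.48 | 0.08 | $S_{12b}$ (1;−3,1,1) | −1.36 | −0.16 |
| $C_{142}$ | −3.54 | 0.06 | $S_{14a}$ (3;−2,−1,0) | −2.76 | 0.04 |
| $C_{431}$ | 4.35 | −0.05 | $S_{14b}$ (2;−3,1,0) | −1.17 | 0.03 |
| $C_{033}$ | −1.40 | −0.20 | $S_{14c}$ (1;−3,2,0) | −0.22 | −0.22 |
| $C_{051}$ | −0.21 | −0.21 | $S_{14d}$ (0;3,−2,−1) | 0.09 | 0.09 |

**Table III.** Instances of Eq. (A1) and their multipliers.

| $j$ | $R_j$ | $g_j$ | $j$ | $R_j$ | $g_j$ |
|---|---|---|---|---|---|
| 1 | $1+3C_{100}$ | 1819780 | 12 | $S_{8a}+C_{300}+2C_{122}$ | −718.75 |
| 2 | $S_{2a}+C_{100}+2C_{011}$ | −445331 | 13 | $S_{8a}+C_{500}+2C_{322}$ | 1.27 |
| 3 | $S_{2a}+C_{300}+2C_{211}$ | 27314.8 | 14 | $S_{8b}+C_{122}+C_{322}+C_{140}$ | 56.43 |
| 4 | $S_{2b}+C_{011}+C_{211}+C_{120}$ | 113290.1 | 15 | $S_{10a}+C_{013}+C_{231}+C_{320}$ | −197.70 |
| 5 | $S_4+C_{102}+2C_{320}$ | 3230.05 | 16 | $S_{10b}+C_{213}+C_{140}+C_{231}$ | −16.61 |
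| 6 | $S_4+C_{102}+2C_{120}$ | −21735.6 | 17 | $S_{12a}+3C_{302}$ | −32.33 |
| 7 | $S_{6a}+C_{102}+2C_{211}$ | −9421.38 | 18 | $S_{10b}+C_{013}+C_{340}+C_{431}$ | 4.4 |
| 8 | $S_{6a}+C_{302}+2C_{411}$ | 301.65 | 19 | $S_{14a}+C_{411}+C_{322}+C_{213}$ | −2.8 |
| 9 | $S_{6b}+C_{102}+2C_{231}$ | 684.34 | 20 | $S_{14b}+C_{411}+C_{033}+C_{142}$ | −1.2 |
| 10 | $S_{6b}+C_{302}+2C_{031}$ | 108.87 | 21 | $S_{12b}+C_{302}+2C_{142}$ | −1.2 |
| 11 | $S_{6c}+C_{122}+C_{211}+C_{031}$ | −3614.75 | | | |

Let $T$ be the sum of $P_>$, the reduced outer classes and all classes with $r^2\ge14.5$. Inserting Eq. (A2) and $\chi=\psi-p$ gives the identity

$$
E_{\rm dip}=\sum g_jR_j+\langle\Lambda+\Phi\rangle+2543.6|L|^2+1.7|L_5|^2+P_<+T, \tag{B3}
$$

$$
\Lambda=(\text{affine in }w,N)+16.03(w-1)(N-1)+0.34(N-1)^2,
$$

$$
\Phi=[1417.9-4.31(N-1)]\psi^2+[10.62(N-1)-34.9]\psi p-53.4p^2+150.4\eta^2 .
$$

Since $0\le N\le9$, we have $\Phi\ge1383\psi^2-51|\psi p|-54p^2+150\eta^2$. Using $51|\psi p|\le83\psi^2+9p^2$ and Eq. (A3),

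$$
\langle\Phi\rangle+2540|L|^2\ge\langle1300\psi^2+466p^2+150\eta^2\rangle-1.15\times10^5|Q|^2. \tag{B4}
$$

It remains to bound $T$, beginning with its real-space part. The outer classes contribute $1.14$ to $\sum|W'|$. The shells $r^2=14.5$, $15.5$, $16$ and $16.5$ contribute $1.03$, $0.19$, $0.05$ and $0.15$. Those from $17.5$ to $21.5$ contribute $0.06$ together. Further shells contain at most $20r^2$ sites with $|V|\le\frac34r^2G$, and add less than $0.02$. Thus $\sum|W'|\le2.7$ and $\sum|W'|r^2\le40$.

For $P_>$, put $x=v-8\ge0$. Then $F=F_0u(x)$, with $F_0=e^{-8}/537.6^2$ and $u=e^{-x}x^2(x+2.4)^2(x-4)^2$. The double zero at $x=0$ makes the first derivatives of $P_>$ Lipschitz.

The projector on $\hat y$ has first and second derivatives of norm at most $1/|y|$ and $2/|y|^2$. One term of $P_>$ and its first two directional derivatives are then bounded by $\kappa F_0$ times

$$
u,\qquad \frac{2v|u'|+u}{\sqrt{tv}},\qquad \frac{4v|u''|+6|u'|+2u/v}{t}.
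$$

After multiplication by $e^{x/8}$, these three functions of $x$ are at most $103$, $270$ and $3830$. Their maxima lie near $x=8.5$, near $x=0.65$ and at $x=0$. Poisson summation gives $\sum_ye^{-x/8}\le42.32$ for every $\theta$. Adding the real-space part,

$$
-2.7\le T\le10.2,\qquad\|\partial T\|\le41,\qquad\|\partial^2T\|\le440. \tag{B5}
$$

## Appendix C: Energy of the Sheet Modes

For a sheet mode, $y_0-y_1=\pi i$, $y_2-y_3=s+\pi j$ and $y_0+y_1=\pi l/2$, with integers $i,j,l$ of even sum. Moreover $(y\cdot\epsilon\sigma)^2=\pi^2a_{il}/2$, where $a_{il}=i^2$ for even $i$ and $a_{il}=l^2/4$ for odd $i$. Poisson summation over $j$ yields

$$
\lambda_n=\pi\kappa\sum_{(i,l)\ne0}(-1)^{n(i+l)}\frac{a_{il}}{k_{il}}e^{-\pi nk_{il}},\qquad k_{il}=\sqrt{i^2+l^2/2}. \tag{C1}
$$

The first five values are $45495$, $2066.0$, $36.05$, $0.79$ and $0.017$, and each later one is smaller by a factor above 40. As a check, the real-space weights alone give $45491$ and $2063.5$ for the first two. The differences are of the size expected from $P_<+P_>$.

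We regard functions of $s\in[0,\pi]$ as functions of $w=1+2\cos s$. By construction, $\ell$ interpolates $\lambda$ at $w=1,1,-1$. Therefore $\lambda-\ell=(w-1)^2(w+1)M$, where $8M$ is the third divided difference of $\sum\lambda_n\mathsf T_n(\cos s)$ and $\mathsf T_n$ are Chebyshev polynomials. This gives

$$
8M\ge4\lambda_3-16\lambda_4-\sum_{n\ge5}|\lambda_n|\mathsf T_n'''(1)/6>128 .
$$

Only the four terms $|i|=|l|=1$, $j=0$ contribute to $P_<$ on a sheet mode. With $\tau=s/\pi$, they give $\lambda_<=2\kappa F/(3+2\tau^2)$ at $v=1.6(3+2\tau^2)$. The inequalities $|\cos s|\ge|1-2\tau|$ and $\cos(s/2)\ge1-\tau$ imply

$$
\frac{\lambda_<}{(w-1)^2(w+1)}\le0.6\,e^{-3.2\tau^2}(1+\tau)^2(1+2\tau)^2<2.5 .
$$

The function $m=\lambda-\ell-\lambda_<$ therefore vanishes at $w=-1$, has a double zero at $w=1$, and satisfies

$$
m(w)\ge13.5\,(w-1)^2(w+1),\qquad-1\le w\le3. \tag{C2}
$$

Let $\lambda_T(w)$ be the value of $T$ on a sheet mode, and let $H(w,N)=\Lambda-\ell$. Evaluating Eq. (B3) on sheet modes gives $H(w,w^2)=m-\lambda_T$. The zeros of $m$ then fix the affine part of $H$:

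$$
H=16.03(w-1)(N-1)+0.34(N-1)^2-\lambda_T(1)-\gamma_1(w-1)-\gamma_2(N-2w+1).
$$

Here $\gamma_1=\lambda_T'(1)$ and $4\gamma_2=\lambda_T(-1)-\lambda_T(1)+2\gamma_1$. By Eq. (B5), $|\gamma_1|\le14.5$ and $|\gamma_2|\le10.5$.

It follows that $H(w,N)\ge H(w,w^2)-76\eta^2$. For $-3\le w<-1$, it also follows that $H(w,w^2)\ge H(-1,1)-334|w+1|$, and Eq. (A4) bounds the last term by $42p^2$.

Set $\hat w=\max(w,-1)$ and $\Delta=E_{\rm dip}-\langle\ell\rangle-\sum g_jR_j$. Dropping $P_<$ and $|L_5|^2$ from Eq. (B3) and using Eq. (B4), we obtain

$$
\Delta\ge\langle U-\lambda_T(\hat w)\rangle+T-1.15\times10^5|Q|^2,\qquad U=1300\psi^2+420p^2+m(\hat w). \tag{C3}
$$

## Appendix D: Completion of the Bound

If $U_\mu>12.9$ for all four sublattices, Eqs. (B5) and (C3) give Eq. (5) with strict inequality. We may therefore assume $U_0\le12.9$.

### 1. Location of the wave vector

For sublattice 0 we now have $|p|\le0.1753$ and $|\chi|\le0.202$, and Eq. (C2) gives $w\le1.61$. Relabel so that $s_\nu=|\sin\phi_\nu|$ increases with $\nu$. Then

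$$s_1s_2s_3\le0.044,\qquad \sum s_\nu^2\ge0.695,\qquad s_3\le s_1+s_2+|\chi|.$$

The first relation gives $s_1\le0.354$. The last two give $s_2s_3\ge0.327-0.202s_1-s_1^2$. The concave function $s_1(0.327-0.202s_1-s_1^2)$ exceeds $0.044$ at both $s_1=0.17$ and $s_1=0.354$. Hence $s_1<0.17$.

We introduce coordinates

$$
\theta_{0,1}=\frac\pi4+\frac{Z\pm\delta_1}2,\qquad\theta_{2,3}=-\frac\pi4+\frac{-Z\pm\delta_2}2 .
$$

For sublattices 0 and 1, put $\delta=\pm\delta_1$ and $c=\cos\delta_2$. For sublattices 2 and 3, put $\delta=\mp\delta_2$ and $c=\cos\delta_1$. In every case,

$$
|\psi|=|\sin2Z-2c\sin\delta|,\quad|p|=2\,|\sin\delta\,[c+\cos(2Z+\delta)]|,\quad w=\cos2\delta-2c\cos(2Z+\delta). \tag{D1}
$$

Reciprocal lattice translations shift $(\delta_1,\delta_2,2Z)$ by $\pi$ times integers of even sum. We can thus arrange $|\delta_1|\le0.171$, $|2Z+2\delta_1|\le0.204$ and $|\delta_2|\le\pi$. Then $\cos(2Z+\delta_1)\ge0.93$, and $w\le1.61$ gives $\cos\delta_2\ge-0.36$.

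For sublattice 0, Eq. (D1) now gives $|p|\ge1.14|\sin\delta_1|$ and $|\sin2Z|\le|\psi|+0.632|p|\le0.149$. In summary,

$$
|\delta_1|\le0.155,\qquad|Z|\le0.075,\qquad\cos\delta_2\ge-0.36 . \tag{D2}
$$

### 2. Expansion of the remainder

Write $\sigma_{0,1}=(\beta_1\pm\alpha_1)/\sqrt2$ and $\sigma_{2,3}=(\beta_2\pm\alpha_2)/\sqrt2$, and define

$$
\beta^2=\beta_1^2+\beta_2^2,\qquad\rho_j^2=\delta_j^2/2+Z^2,\qquad\Omega=|\alpha_1|\rho_1+|\alpha_2|\rho_2 .
$$

The vector $\xi_j$ multiplying $\alpha_j$ is a sheet mode on the line $\delta_j=Z=0$, which lies at distance $\rho_j$. At the nearest point of this line, $w$ takes the value $w_1^*=1-2\cos\delta_2$ or $w_2^*=1-2\cos\delta_1$. We have

$$
\frac{|Q|}{\sqrt2}=\Big|ie^{iZ}\Big(\beta_1\cos\frac{\delta_1}2+i\alpha_1\sin\frac{\delta_1}2\Big)+\beta_2\cos\frac{\delta_2}2+i\alpha_2\sin\frac{\delta_2}2\Big| .
$$

By Eq. (D2), the $\beta$ terms have squared modulus at least $0.925\times0.32\,\beta^2$. The $\alpha$ terms have modulus at most $\Omega/\sqrt2$. Hence $|\beta|\le1.3(\Omega+|Q|)$.

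The form $T$ has the full lattice symmetry, which has three consequences.

- $\xi_j\cdot T\xi_j$ is even under $(\delta_j,Z)\to-(\delta_j,Z)$. It differs from $\lambda_T(w_j^*)$ by at most $220\rho_j^2$.
- $\xi_1\cdot T\xi_2$ is odd in both $\delta_1$ and $\delta_2$. Its magnitude is at most $440\rho_1\rho_2$.
- At $\delta_j=0$, $\xi_j$ is the only vector odd under a mirror, so it is an eigenvector of $T$. Its coupling to the $\beta$ components is therefore at most $41\rho_j$.

Thus $T\ge\sum_j\alpha_j^2\lambda_T(w_j^*)-220\Omega^2-82\Omega|\beta|-2.7\beta^2$. Using $\lambda_T\le10.2$ and the bound on $\beta$,

$$
T\ge\sum_j(\alpha_j^2+\beta_j^2)\lambda_T(w_j^*)-350(\Omega+|Q|)^2. \tag{D3}
$$

### 3. Comparison with the positive terms

For a sublattice in pair $j$, let $Y=1300\psi^2+420p^2+\lambda_T(w_j^*)-\lambda_T(\hat w)$. We show that $Y\ge670\rho_1^2$ for the first pair and $Y\ge1500\rho_2^2$ for the second.

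First suppose $|\delta|\le0.155$. Put $X_1=|\sin2Z|/2$ and $X_2=|\sin\delta|/\sqrt2$, so that $X_1^2+X_2^2\ge0.992\rho_j^2$. Equation (D1) gives

$$
1300\psi^2+420p^2\ge5200(X_1-\sqrt2|c|X_2)^2+3360(c+0.953)^2X_2^2 .
$$

The lowest eigenvalue of this form is at least its determinant divided by its trace. The right side is therefore at least $788\rho_j^2$ for $c\ge-0.36$, and at least $2320\rho_j^2$ for $c\ge\frac12$.

Equation (D1) also gives $|\hat w-w_j^*|\le6.2\rho_j^2\le0.11$. From Eq. (B5) and evenness about $s=\pi$, we have $|d\lambda_T/ds|\le\min[29,\,220(\pi-s)]$. On the interval between $\hat w$ and $w_j^*$, this gives $|d\lambda_T/dw|\le18$ if $c\le\frac12$, and $|d\lambda_T/dw|\le112$ if $c\ge\frac12$. Hence $Y\ge670\rho_j^2$ always, and $Y\ge1620\rho_j^2$ if $c\ge\frac12$.

This settles the first pair. It also settles the second when $|\delta_2|\le0.155$, since there $c\ge0.988$.

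For larger $|\delta_2|$ we use $|\lambda_T(w_2^*)-\lambda_T(\hat w)|\le12.9$. If $0.155\le|\delta_2|\le1$, then $|p|\ge2.34|\delta_2|$. If $1\le|\delta_2|\le1.94$, then $|\psi|\ge1.51$. Both cases give $Y\ge1500\rho_2^2$.

By the Cauchy–Schwarz inequality, $\langle Y\rangle\ge463\Omega^2$. We combine this with Eqs. (C3) and (D3), using $350(\Omega+|Q|)^2\le368\Omega^2+7350|Q|^2$:

$$
\Delta\ge90\,\Omega^2+\langle m(\hat w)\rangle-1.23\times10^5|Q|^2 .
$$

This proves Eq. (5). Equality in Eq. (5) forces $Q=\Omega=0$, hence $\beta=0$, and also $\langle m\rangle=0$. By Eq. (C2), $\sigma$ is then a combination of sheet modes with $w=\pm1$. Conversely, $\Delta=0$ on such modes by the definition of $\ell$.

## Appendix E: Enumeration of the Ground States

A configuration made of the modes $s=\pi$ and $s=\pm\pi/2$ has the form

$$\sigma_\mu(n)=\sum_{\nu\ne\mu}f_{\mu\nu}(n_{\mu'}-n_{\nu'}),$$

where $f_{\nu\mu}=-f_{\mu\nu}$ and each $f_{\mu\nu}$ has period four and zero mean. For one sublattice, this reads

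$$
\sigma=a+u_1(k_1)+u_2(k_2)+u_3(k_3),\qquad a=\sum_\nu a_\nu(-1)^{k_\nu},
$$

with $k_1+k_2+k_3=0$ and $u_\nu(k+2)=-u_\nu(k)$.

Shifting two of the $k_\nu$ by $+2$ and $-2$ reverses two of the $u_\nu$. All four resulting values of $\sigma$ must be $\pm1$. There are then two possibilities for $(a,u_1,u_2,u_3)$: either one entry is $\pm1$ and the rest vanish, or all entries are $\pm\frac12$ with product $-\frac1{16}$.

The triples $k$ fall into four parity classes, and any two classes agree in one entry. Since $|u_\nu|$ depends only on the parity of $k_\nu$, the second possibility holds everywhere if it holds anywhere. In that case $2a$ is a sign linear in $k$, and $2u_\nu=\pm(-1)^{k_\nu(k_\nu-1)/2+\varepsilon_\nu k_\nu}$ with $\varepsilon_\nu\in\{0,1\}$. The product then contains the factor $(-1)^{k_1k_2}$ and cannot be constant. The second possibility is excluded.

In the first possibility, suppose $u_1\ne0$ for some parity of $k_1$. Then $u_2$ and $u_3$ vanish on two classes that exhaust both parities of their arguments, so they vanish identically. Up to relabeling, three solutions remain:

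- (i) $\sigma=\pm(-1)^{k_1}$, which gives two patterns;
- (ii) $\sigma=u_1(k_1)$ with $|u_1|=1$, which gives four patterns;
- (iii) $|u_1|=1$ for one parity of $k_1$ and $u_1=0$ for the other, with $a_1=0$ and $|a_2|=|a_3|=\frac12$.

If one sublattice is of type (i) or (ii), the relation $f_{\nu\mu}=-f_{\mu\nu}$ splits the four sublattices into two pairs. Each pair independently takes one of the six patterns. There are three pairings, so this gives $3\times36=108$ states. Of these, 12 contain only $s=\pi$ and 48 contain only $s=\pm\pi/2$.

Otherwise all sublattices are of type (iii), and they again pair up. Take the pairing $(01)(23)$, and let $x_1=(-1)^{n_0+n_1}$ and $x_2=(-1)^{n_0+n_2}$. Let $u=f_{01}$ and $u'=f_{23}$ be supported on $x_1=\varepsilon$ and $x_1=\varepsilon'$. The alternating terms must cancel on these supports, which leaves one free sign $\alpha$:

$$
\begin{aligned}
\sigma_0&=u+\tfrac\alpha2x_2(1-\varepsilon x_1), & \sigma_1&=-u+\tfrac\alpha2\varepsilon\varepsilon'x_2(1-\varepsilon x_1),\\
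\sigma_2&=u'-\tfrac\alpha2x_2(1-\varepsilon'x_1), & \sigma_3&=-u'-\tfrac\alpha2\varepsilon\varepsilon'x_2(1-\varepsilon'x_1).
\end{aligned}
$$

There are four choices each for $u$ and $u'$, giving $3\times4\times4\times2=96$ states. Each contains both kinds of mode, so it is a ground state only at $K_a=0$. None is a chain state, because $\sigma_0$ is not invariant under translation along any of its three chain directions.
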